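# Reinforcement learning in networks and signaling games: almost sure convergence and classification of all limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kious and Tarrès introduced a model of network formation by reinforcement learning, which contains Skyrms' signaling game. They conjectured that it converges almost surely to a stable equilibrium. We prove convergence on every finite graph and for all parameters, and we determine exactly which limits occur, including those at which some vertices fall out of use. After a finite time, all communication takes place on a spanning forest of balanced stars with pendant "followers". A follower communicates of order $n^\gamma$ times by time $n$, with an explicit and sometimes random exponent $\gamma<1$.

## 1. Introduction

### 1.1 The model

Let $G=(\mathbb V,E)$ be a finite simple graph without isolated vertices. Each edge $e$ has an affinity $a_e>0$ and a weight $V_e(n)$, with $V_e(0)>0$. Put $V_i=b_i+\sum_{e\ni i}V_e$, where the $b_i\ge0$ are constants. At each step:

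- the vertices choose independently, $i$ choosing the edge $e\ni i$ with probability $V_e/V_i$;
- Nature independently draws a set of vertices from a fixed law;
- an edge $e$ is *used* if both its endpoints chose it and both lie in Nature's set, and then $V_e$ increases by $a_e$.

Let $p_e>0$ be the probability that Nature's set contains both endpoints of $e$, and put $w_e=a_ep_e$. If $\chi_e(n)$ indicates that $e=ij$ is used in the step from $n$ to $n+1$, then
$$\mathbb E[\chi_e(n)\mid\mathcal F_n]=p_e\frac{V_e(n)^2}{V_i(n)V_j(n)} .$$

This is the model of [KT] in full generality. Edges with $a_ep_e=0$, allowed there, never change and are accounted for by the $b_i$.

The *signaling game* is the case where $G$ is complete bipartite, with $M_1$ states and $M_2$ signals, $a_e=1$, and Nature draws all the signals together with one state, state $i$ having probability $p_i$.

### 1.2 Previous results

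Argiento, Pemantle, Skyrms and Volkov [APSV] proved that with two equiprobable states and two signals, perfect signaling emerges almost surely.

Hu, Skyrms and Tarrès [HST] treated any number of equiprobable states and signals, and Kious and Tarrès [KT] treated the general model. They proved that the expected payoff converges and that the normalized weights approach the *set* of equilibria of the mean-field equation. That set contains continua and unstable points. Among equilibria where every vertex has positive mass, they showed that the linearly stable ones are the balanced star forests, and that each such forest occurs with positive probability.

Kious and Tarrès write: "We believe but cannot prove that $x_n$ converges a.s. to some stable equilibrium." The obstacle is the boundary, where some vertex has zero mass. The process can converge to this boundary, and the mean field is discontinuous there. The general non-convergence theorems [P, RT] therefore do not settle the question. To my knowledge it has remained open, even for the equiprobable signaling game.

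### 1.3 Results

For $q\in[0,\infty)^E$, write $q_i=\sum_{e\ni i}q_e$, $S_0=\{e:q_e>0\}$ and $I=\{i:q_i>0\}$.

**Definition.** A pair $(S,q)$ with $S\subset E$ is *admissible* if the following hold.

- **(A1)** Each component of $S_0$ is a star. On each star, $w_e$ takes a single value $w$, and the $q_e$ sum to $w$.
- **(A2)** $S$ consists of $S_0$ and, for each $i\notin I$, exactly one edge from $i$ to a vertex $j(i)\in I$. Moreover
$$\gamma_i:=w_{ij(i)}/q_{j(i)}<1 .$$
We call $i$ a *follower* of $j(i)$.
- **(A3)** $\gamma_i+\gamma_k>1$ whenever two followers $i,k$ are adjacent in $G$.

**Theorem 1.** *Let $S$ be the set of edges used infinitely often. Almost surely:*

1. *$V(n)/n$ converges to a limit $q$;*
2. *$(S,q)$ is admissible;*
3. *for each follower $i$, $V_{ij(i)}(n)/n^{\gamma_i}$ converges to a limit in $(0,\infty)$.*

*Moreover, for each fixed $\alpha\in\mathbb R$, almost surely no leaf $j$ of a star of $S_0$ with at least two edges has $q_j=\alpha$.*

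**Theorem 2.** *Let $(S,q)$ be admissible and $\delta>0$. With positive probability, the edges used infinitely often are exactly those of $S$, and $\lim V(n)/n$ is within $\delta$ of $q$.*

Theorem 1 proves the conjecture of [KT]. Condition (A1) is their characterization of linear stability, so the normalized limit is a stable equilibrium of the network induced on $I$. When $I\ne\mathbb V$, linear stability for the whole network is not defined in [KT]. Theorems 1 and 2 show that (A2) and (A3) are exactly the additional conditions needed.

If all $w_e$ are equal, (A2) rules out followers. Then no vertex falls out of use, and $S$ is almost surely a spanning star forest.

In general the exponents can be random. Take a path $i,j,k,l$ with $w_{ij}=a<1$ and $w_{jk}=w_{kl}=1$. With positive probability $i$ follows $j$. On that event $\gamma_i=a/q_j$ has an atomless law with support $[a,1]$.

**Corollary 3.** *Consider the signaling game with $M_1,M_2\ge2$ and $p_1\ge p_2\ge\dots>0$.*

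1. *Almost surely the strategies converge and every signal has positive limiting frequency.*
2. *If the states are equiprobable, $S$ is almost surely a spanning star forest. The success probability tends to $k/M_1$, where $k\in\{2,\dots,\min(M_1,M_2)\}$ is the number of stars. In particular, information is almost surely transmitted, and the optimum is reached almost surely if $\min(M_1,M_2)=2$.*
3. *The limiting success probability is at least $p_1$, the best value achievable by ignoring the signal. It equals $p_1$ with positive probability if and only if $p_1>p_2$.*

*Proof.* Here $w_{ij}=p_i$ for a state $i$. By (A1), $q_i\le p_i$ for states and $q_j\le p_1$ for signals. By (A2), neither a signal nor state 1 can be a follower. The success probability tends to $\sum_eq_e$, the sum of the values $w$ of the stars, and the star containing state 1 contributes $p_1$.

If there is only one star, it has center 1 and contains all signals. State 2 is then a follower, which forces $p_2<p_1$. Conversely, if $p_2<p_1$, take this star with $q_j\in(p_2,p_1)$ for one signal $j$, and let all other states follow $j$. This pair is admissible. All claims now follow from Theorems 1 and 2. ∎

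### 1.4 Method

Section 2 converts each sample path into a solution of an ODE with small *relative* errors, even near the boundary. The martingale used is in the spirit of Rubin's construction [D].

Section 3 proves convergence. It combines the Lyapunov function of [HST, KT] with a version of the entropy argument of Losert and Akin [LA]. Section 4 identifies growth exponents.

Section 5 excludes unstable limits at all scales by comparing two independent continuations of one path. Section 6 excludes the remaining degenerate limits by a maximum principle. Sections 7 and 8 finish the two theorems.

Besides elementary martingale theory, we use three classical results.

- **Karamata's theorem** [BGT, Theorem 1.5.11]. If $f$ is regularly varying with index $-\rho$ and integrable at infinity, then $\rho\ge1$ and $xf(x)/\int_x^\infty f\to\rho-1$.
- **Hunt's lemma.** If uniformly bounded $\mathcal F_\infty$-measurable variables $Z_N$ converge a.s. to $Z$, then $\mathbb E[Z_N\mid\mathcal F_N]\to Z$ a.s.
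- **The martingale central limit theorem** [HH, Corollary 3.1]. If the increments of a martingale array tend uniformly to $0$, and their conditional variances sum to $\varsigma^2+o(1)$ in probability, then their sum converges in law to $\mathcal N(0,\varsigma^2)$.

## 2. Reduction to an ODE

Put $V(x)=V(\lfloor x\rfloor)$. Each use of $e$ increases $V_e$ by $a_e$, so for $k>1$,
$$\sum_{n\ge n_0}\chi_e(n)V_e(n)^{-k}\le C\,V_e(n_0)^{1-k}.\tag{1}$$

**Lemma 4.** *Almost surely, $\int_0^\infty dx/(V_iV_j)<\infty$ for every edge $ij\in E$. For $e=ij\in S$ define*
$$\frac1{U_e(x)}=w_e\int_x^\infty\frac{dx'}{V_i(x')V_j(x')}.\tag{2}$$
*There is a constant $C$ such that for all $N\ge0$ and $K\ge C$, with probability at least $1-C/K^2$ given $\mathcal F_N$,*
$$\Big|\frac{V_e(x)}{U_e(x)}-1\Big|\le K\,V_e(N)^{-1/4}V_e(x)^{-1/4}\qquad\text{for all }e\in S,\ x\ge N.\tag{3}$$

*Proof.* Let $\psi(z)=\sum_{k\ge0}a_e(z+ka_e)^{-2}=1/z+O(z^{-2})$. The process
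$$M_n=\psi(V_e(n))+w_e\sum_{m<n}\frac1{V_i(m)V_j(m)}$$
has increments $w_e/(V_iV_j)-a_e\chi_e/V_e^2$. It is thus a nonnegative martingale, and its convergence gives the first claim.

Let $\nu_k$ be the first $n\ge N$ with $V_e(n)\ge L_k:=2^kV_e(N)$. By (1), the expected quadratic variation of $M$ after $\nu_k$ is at most $CL_k^{-3}$. Doob's inequality gives
$$\mathbb P\Big(\nu_k<\infty,\ \sup_{n\ge\nu_k}|M_n-M_\infty|>K2^{k/4}L_k^{-3/2}\ \Big|\ \mathcal F_N\Big)\le CK^{-2}2^{-k/2}.$$
Outside these events, $V_e(n)|M_n-M_\infty|\le3K\,V_e(N)^{-1/4}V_e(n)^{-1/4}$ for all $n\ge N$. For $e\in S$ we also have
$$M_{\lfloor x\rfloor}-M_\infty=1/V_e(x)-1/U_e(x)+O(V_e(x)^{-2}).$$
Rescaling $K$ gives (3). ∎

Until the end of Section 4 we work on one path outside a null set, and positive constants $c,C$ may depend on that path. Through Section 7, sums over edges run over $S$.

Since $V_j=O(x)$, Lemma 4 forces $V_i\to\infty$ for every $i$. So every vertex meets $S$. Put $U_i=\sum_{e\ni i}U_e$. By (3) with $N=0$,
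$$U_e\sim V_e,\qquad U_i=V_i\big(1+O(V_i^{-1/4})\big).$$
By (2), $dU_e/dx=w_eU_e^2/(V_iV_j)$. Hence $dU_i/dx\ge cU_i/x$ for $x\geq1$, and so $V_i\ge cx^{c}$.

Set $t=\log x$ and, for $e=ij\in S$,
$$v_e=\frac{U_e}{x},\quad v_i=\sum_{e\ni i}v_e,\quad \sigma_{ie}=\frac{v_e}{v_i},\quad y_e=\frac{w_ev_e}{v_iv_j},\quad \bar y_i=\sum_{e\ni i}\sigma_{ie}y_e .$$
Note that
$$v_ey_e=w_e\sigma_{ie}\sigma_{je}\le w_e,\qquad \sigma_{ie}/y_e=v_j/w_e.\tag{4}$$
The function $v$ is bounded and Lipschitz, and for almost every $t$,
$$\frac d{dt}\log v_e=y_e-1+r_e,\qquad r_e=\Big(\frac{U_iU_j}{V_iV_j}-1\Big)y_e=O(e^{-ct}y_e).\tag{5}$$
Since $v_e$ is bounded, (5) gives $\int_0^ty_e=O(1+t)$. After decreasing $c$, therefore,
$$\int_t^\infty|r|=O(e^{-ct}),\qquad\text{where }|r|=\sum_e|r_e|.\tag{6}$$

## 3. Convergence

Let $H=\sum_ev_ey_e$ and $m=\sum_ev_e$. By (4) and (5),
$$\dot H=\sum_i\sum_{e\ni i}v_ey_e\frac d{dt}\log\sigma_{ie}=D+O(|r|),\qquad D=\sum_i\sum_{e\ni i}v_e(y_e-\bar y_i)^2 .$$
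As $H$ is bounded, $\int^\infty D<\infty$, $H$ converges to some $h$, and $H\le h+O(e^{-ct})$. Since $\dot m=H-m+O(e^{-ct})$, we get
$$m\to h,\qquad \int^\infty(m-h)^+\,dt<\infty.\tag{7}$$

**Lemma 5.** *The function $v$ has a limit point $q$ such that $q_e=q_iq_j/w_e$ whenever $e=ij$ and $q_e>0$.*

*Proof.* Let $v^*$ be a locally uniform limit of translates $v(t_k+\cdot)$ with $t_k\to\infty$. Each $e^tv_e^*(t)$ is nondecreasing, so from some time on the support of $v^*$ is a fixed set $S_0$.

From that time on, for $e\in S_0$ and $i\in e$, the quantities $y_e$ and $\bar y_i$ converge locally uniformly to those computed from $v^*$ on $S_0$. Indeed, an edge $f\ni i$ outside $S_0$ contributes at most $w_fv_f/v_i^2\to0$ to $\bar y_i$.

So $v^*$ solves (5) on $S_0$ with $r=0$, and $\int D<\infty$ forces $y_e=\bar y_i$ along $v^*$. The $\sigma_{ie}$ are then constant. By (4), $\dot v^*_e=q_e-v^*_e$ with constants $q_e=v^*_ey_e>0$. Thus $v^*\to q$ and $y_e(q)=1$ on $S_0$. The limit set of $v$ is closed, so it contains $q$. ∎

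Fix such a $q$, with its sets $S_0$ and $I$. Then
$$\sum_{j\in I}q_j=2h,\qquad \sum_{j:\,jk\in S_0}\frac{q_j}{w_{jk}}=1\quad(k\in I).\tag{8}$$

**Proposition 6.** *$v_i(t)\to q_i$ for every vertex $i$.*

*Proof.* Define
$$\mathcal E=\sum_{j\in I}q_j\log\frac{q_j}{v_j},\qquad \mathcal K=\mathcal E+2(m-h)=\sum_{j\in I}\Big(q_j\log\frac{q_j}{v_j}-q_j+v_j\Big)+\sum_{i\notin I}v_i .$$
All terms in the last expression are nonnegative, and $\mathcal K$ is small only if every $v_i$ is close to $q_i$.

Choose $\kappa\in(0,1/2)$ so that each of the finitely many sums $\sum_{j\in A}q_j/w_{ij}$ that exceeds $1$ also exceeds $(1-\kappa)^{-3}$. Here $A$ is any set of neighbors of a vertex $i$. Then fix a sufficiently small $\delta>0$.

Let $t_0\to\infty$ along a sequence with $v(t_0)\to q$, and let $t_1\le\infty$ be the first later time at which $\max_i|v_i-q_i|=\delta$. We work on $[t_0,t_1)$. Constants do not depend on $t_0$, and $o(1)$ refers to $t_0\to\infty$.

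*Step 1: a moving set of edges.* For $i\notin I$ and its $S$-neighbors $j\in I$, put
$$z_{ij}=w_{ij}v_{ij}/q_j,\qquad z_i=\max_jz_{ij}.$$
Then
$$y_{ij}=(1+O(\delta))\,z_{ij}/v_i.\tag{9}$$
Let $t_{ij}$ be the first time $t\ge t_0$ with $z_{ij}\le(1-\kappa)z_i$. Call $ij$ *live* before $t_{ij}$ and *dead* from then on.

Call $i$ *overloaded* when the sum of $q_j/w_{ij}$ over its live edges exceeds $1$. The times at which $i$ is overloaded form an initial interval.

Let $B(t)$ consist of $S_0$ and the live edges at vertices that are not overloaded. With (8), this gives
$$\sum_{j\in I:\ jk\in B(t)}q_j/w_{jk}\le1\qquad\text{for every vertex }k.\tag{10}$$

*Step 2: the entropy inequality.* From $y\ge2-1/y$ and (4), for $j\in I$,
$$\bar y_j-1\ge1-\sum_{k:\,jk\in B}\frac{v_k}{w_{jk}}-2\sum_{e\ni j,\ e\notin B}\sigma_{je}.$$
Multiply by $q_j$, sum over $j$, and use (8) and (10). We obtain
$$\dot{\mathcal E}\le2(m-h)+C\sum_{e\notin B(t),\ e\cap I\ne\emptyset}v_e+C|r|.\tag{11}$$

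*Step 3: the error terms.* Three kinds of edges occur in (11).

(a) *Edges outside $S_0$ with both ends in $I$.* Here $y_e\le Cv_e$ and $v_e(t_0)=o(1)$. By (5) and (6), $v_e(t)\le o(1)e^{-(t-t_0)/2}$.

(b) *Edges from an overloaded vertex $i$ to $I$.* While $i$ is overloaded,
$$v_i\ge\sum_{ij\text{ live}}z_{ij}\frac{q_j}{w_{ij}}\ge(1-\kappa)^{-2}z_i .$$
By (9), $y_{ij}\le1-\kappa$ for all its edges to $I$. So $v_{ij}(t)\le o(1)e^{-\kappa(t-t_0)}$ during this initial interval.

(c) *Dead edges.* Put $\varrho=z_{ij}/z_i$ and $\lambda=z_i/v_i$. By (5) and (9), almost everywhere,
$$\frac d{dt}\log\varrho=\lambda\,(\varrho-1+O(\delta))+O(|r|).$$
As long as $\varrho\le1-\kappa/2$ after $t_{ij}$, this yields
$$\varrho(t)\le(1-\kappa)\exp\Big(o(1)-\frac\kappa4\int_{t_{ij}}^t\lambda\Big).$$
So the bound persists up to $t_1$, and
$$\int_{t_{ij}}^{t_1}y_{ij}\le2\int_{t_{ij}}^{t_1}\lambda\varrho\le 8/\kappa .$$
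By (5), $v_{ij}(t)\le Cv_{ij}(t_{ij})e^{-(t-t_{ij})}\le C\mathcal K(t_{ij})e^{-(t-t_{ij})}$.

*Step 4: conclusion.* Integrating (11) and using (6) and (7),
$$\mathcal K(t)\le o(1)+C\sum_{ij:\ t_{ij}<t}\mathcal K(t_{ij}).$$
There are at most $|E|$ times $t_{ij}$. Induction over them in increasing order gives $\sup_{[t_0,t_1)}\mathcal K=o(1)$. Hence $t_1=\infty$ for large $t_0$, and $\mathcal K(t)\to0$. ∎

## 4. Growth exponents

**Lemma 7.** *Put $\gamma_i=\big(\sum_{j:\,ij\in S}q_j/w_{ij}\big)^{-1}$. Then $0<\gamma_i\le1$, and $\gamma_i=1$ on $I$. For $e=ij\in S$,*
$$y_e\to\gamma_e:=\gamma_i+\gamma_j-1\ge0,\qquad \sigma_{ie}\to s_{ie}:=\frac{\gamma_iq_j}{w_e},\qquad v_e\to q_e=\frac{q_iq_j}{w_e}.$$

*Proof.* By Cauchy–Schwarz and (4), $\bar y_i\ge(\sum_jv_j/w_{ij})^{-1}$. Since $v_i$ is bounded, (5) and (6) force $\sum_jq_j/w_{ij}\ge1$. So $0<\gamma_i\le1$.

Let $\Phi_i(x)=\int_x^\infty dx'/(x'V_i(x'))$, which is finite because $V_i\ge cx^c$. Since $V_j(x)/x\to q_j$, formula (2) gives $w_{ij}U_{ij}\Phi_i\to q_j$. Hence $\sigma_{ie}\to s_{ie}$ and $V_i\Phi_i\to1/\gamma_i$.

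It follows that $\frac d{dt}\log\Phi_i=-1/(V_i\Phi_i)\to-\gamma_i$. So $V_i$ is regularly varying with index $\gamma_i$, and in particular $\gamma_i=1$ on $I$.

Karamata's theorem for $1/(V_iV_j)$ gives $y_e\to\gamma_e\ge0$. Finally $v_e=y_ev_iv_j/w_e\to q_iq_j/w_e$. ∎

This proves Theorem 1(1). It also gives $r_e\to0$ and $t^{-1}\log U_e\to\gamma_e$.

Define matrices indexed by $S$:
$$\Gamma=\operatorname{diag}(\gamma_e),\qquad Q_{ef}=\sum_{i\in e\cap f}\sqrt{s_{ie}s_{if}} .$$
If $s_{ie}>0$, the other endpoint of $e$ lies in $I$, so $\gamma_e=\gamma_i$. Thus $Q_{ef}=0$ unless $\gamma_e=\gamma_f$, and the symmetric matrices $Q$ and $\Gamma$ commute.

## 5. Two continuations of one path

### 5.1 Good paths

Fix a finite deterministic set $\mathcal A\subset\mathbb R$ containing all the $w_e$. Fix a path $\omega^*$ outside a null set. In Sections 5 and 6, the symbols $S,I,q,\gamma,s,Q$ denote the limit data of $\omega^*$, so they are deterministic.

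Let $\mathbb P_N$ be the law of the process conditioned to agree with $\omega^*$ up to time $N$. Write $u=t-\log N\ge0$.

Suppose a functional $Z(t)$ of the path converges a.s. to $Z_\infty$. Apply Hunt's lemma to $1\wedge\sup_{t\ge\log N}|Z(t)-Z_\infty|$ and to the indicators that $Z_\infty$ lies in a given rational interval. For almost every $\omega^*$, this shows that $\sup_{t\ge\log N}|Z(t)-Z_\infty(\omega^*)|\to0$ in $\mathbb P_N$-probability.

Consequently there are events $\Omega_N$ with $\mathbb P_N(\Omega_N)\to1$ on which:

- the path has the same sets $S$, $I$ and $\{(j,\alpha)\in\mathbb V\times\mathcal A:q_j=\alpha\}$ as $\omega^*$;
- no edge outside $S$ is used after time $N$;
- for all $u\ge0$, the quantities $v_e,\ \sigma_{ie},\ y_e,\ r_e,\ t^{-1}\log U_e,\ V_e/U_e$ are within $o(1)$ of $q_e,\ s_{ie},\ \gamma_e,\ 0,\ \gamma_e,\ 1$ respectively.

From now on, $o(1)$ refers to $N\to\infty$ and is uniform over paths and times. On $\Omega_N$,
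$$V_e(x)=V_e(N)\,e^{\gamma_eu+o(1)(1+u)},\tag{12}$$
and likewise for $U_e$ and for vertex weights.

Call a path *$K$-good* if it lies in $\Omega_N$ and satisfies (3). Constants $c,C$ may now depend on $\omega^*$, on $K$, and on the parameter $\theta$ below. They do not depend on $N$ or on the path.

On a $K$-good path, (3), (12) and the inequality $\gamma_f\le\gamma_i$ for $f\ni i$ give $|V_i-U_i|\le CV_i(N)^{1/2}e^{(3\gamma_i/4+o(1))u}$. Since every $\gamma_i$ is positive, we get
$$|r_e|\le CV_e(N)^{-1/2}e^{-cu},\qquad \Big|\log\frac{V_e}{U_e}\Big|\le CV_e(N)^{-1/2}e^{(-\gamma_e/4+o(1))u}.\tag{13}$$

### 5.2 Good paths separate slowly

Primes always refer to a second path. Put $\xi_e=\log U_e-\log U'_e$.

**Lemma 8.** *Let $\theta>0$. For large $N$, any two $K$-good paths satisfy*
$$|\xi_e|\le C\,V_e(N)^{-1/2}e^{\theta u}\qquad(e\in S,\ u\ge0).$$

*Proof.* It suffices to prove the bound with $4\theta$ in place of $\theta$, for $\theta<1/2$.

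Let $L(a,b)=(a-b)/(\log a-\log b)=\int_0^1a^zb^{1-z}dz$ be the logarithmic mean. Put $W_e=L(U_e,U_e')$ and $W_i=L(U_i,U'_i)$. Since $L$ is increasing and homogeneous,
$$W_e/W_i=s_{ie}+o(1),\qquad \tfrac d{dt}\log W_e=\gamma_e+o(1),\qquad W_e=e^{(\gamma_e+o(1))t}.$$
Subtracting the two copies of (5) gives the exact identity
$$\dot\xi_e=L(y_e,y'_e)\Big(\xi_e-\sum_{i\in e}\sum_{f\ni i}\frac{W_f}{W_i}\xi_f\Big)+r_e-r'_e .$$

Put $\zeta_e=g_e\xi_e$, where $g_e=\sqrt{W_e}\,e^{-(1/2-\theta)\gamma_eu}$. For $i\in e\cap f$ we claim that
$$\frac{g_e}{g_f}\frac{W_f}{W_i}=\frac{\sqrt{W_eW_f}}{W_i}\,e^{(1/2-\theta)(\gamma_f-\gamma_e)u}=\sqrt{s_{ie}s_{if}}+o(1).$$
This is clear if $\gamma_e=\gamma_f$. Otherwise $s_{ie}s_{if}=0$, and since $W_i\ge\max(W_e,W_f)$ and $u\le t$, the middle expression is at most $e^{-(\theta|\gamma_e-\gamma_f|-o(1))t}=o(1)$.

With (13), we obtain
$$\dot\zeta=A\zeta+F,\qquad A=\Gamma\big((1+\theta)\mathrm{Id}-Q\big),\qquad |F|\le o(1)|\zeta|+Ce^{2\theta u},$$
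and $|\zeta|\le C$ at $u=0$.

Choose $\mu\in(2\theta,3\theta)$ that is not an eigenvalue of the symmetric matrix $A$. Write $\|\zeta\|=\sup_{u\ge0}e^{-\mu u}|\zeta|$. This norm is finite, because $\xi_e=O(t)$ and $g_e$ grows at rate $\theta\gamma_e+o(1)$.

Apply variation of constants in an eigenbasis of $A$, integrating from $0$ for eigenvalues below $\mu$ and from $+\infty$ for those above $\mu$. This gives
$$\|\zeta\|\le C(1+\|F\|)\le C+o(1)\|\zeta\|.$$
So $\|\zeta\|\le C$. Dividing by $g_e$ proves the lemma. ∎

### 5.3 Independent continuations do separate

Fix $\gamma>0$ and $\lambda\le1$, and put $\beta=\gamma(1-\lambda)$. Let $\Pi$ be the orthogonal projection onto
$$\mathcal L=\{\phi\in\mathbb R^S:\ \Gamma\phi=\gamma\phi,\ Q\phi=\lambda\phi\}.$$
For two paths, put $X_e(n)=\sqrt{V_e(N)}\,\big(\log V_e(n)-\log V'_e(n)\big)$.

**Lemma 9.** *For each nonempty open set $\mathcal O\subset\mathcal L$ there is $K$ with the following property. For every integer $T\ge2$ and all sufficiently large $N$, some pair of $K$-good paths satisfies $T^{-\beta}\,\Pi X(TN)\in\mathcal O$.*

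*Proof.* Sample two paths independently from $\mathbb P_N$. Fix $T$ and consider $N\le n\le TN$. Put
$$\hat y_e=\frac{nw_eV_e}{V_iV_j},\qquad \bar\chi_e=\mathbb E[\chi_e\mid\mathcal F_n]=\frac{\hat y_eV_e}{a_en},\qquad d_e=\frac{a_e(\chi_e-\bar\chi_e)}{V_e}.$$
Then
$$\log V_e(n+1)-\log V_e(n)=\hat y_e(n)/n+d_e(n)+O(\chi_e/V_e^2).\tag{14}$$
By (1), the last terms sum to $O(1/V_e(N))$.

*The drift.* For a $K$-good pair, $X$ is bounded on $[N,TN]$ uniformly in $N$, by Lemma 8 and (13). By (12), for $i\in e\cap f$,
$$\frac{V_f(n)}{V_i(n)}\sqrt{\frac{V_e(N)}{V_f(N)}}=\sqrt{s_{ie}s_{if}}+o(1).$$
The logarithmic-mean identity in Lemma 8, with $V$ in place of $U$, therefore gives
$$\sqrt{V_e(N)}\,(\hat y_e-\hat y'_e)=\gamma_e\,(X-QX)_e+o(1).$$
As $K$ is arbitrary, this holds in probability, uniformly in $n$.

For $\phi\in\mathcal L$, let $\Delta_n=\sum_e\phi_e\sqrt{V_e(N)}\,d_e(n)$. Solving the linear recursion for $\langle\phi,X\rangle$, which starts at $0$, gives
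$$T^{-\beta}\langle\phi,X(TN)\rangle=\sum_{n=N}^{TN-1}k_n(\Delta_n-\Delta'_n)+o_{\mathbb P}(1),$$
with deterministic coefficients $k_n=(1+o(1))(N/n)^\beta$.

*The variance.* For $e\neq f$, the conditional covariance of $\chi_e$ and $\chi_f$ is $O(\bar\chi_e\bar\chi_f)$. Indeed, adjacent edges are never used together, and distinct vertices choose independently. Also $\bar\chi_e=o(1)$ for $e\notin S_0$. Hence, on $\Omega_N$,
$$\operatorname{Var}(\Delta_n\mid\mathcal F_n)=\frac1n\Big(\frac Nn\Big)^{\gamma}\big(\Sigma(\phi)+o(1)\big),$$
where
$$\Sigma(\phi)=\gamma\sum_{e\notin S_0}a_e\phi_e^2+\operatorname{Var}\Big(\sum_{e\in S_0}\frac{a_e\phi_e}{\sqrt{q_e}}\chi^*_e\Big).$$
Here $\chi^*$ describes one round in which the vertices choose with probabilities $s_{ie}$.

The form $\Sigma$ is positive definite on $\mathcal L$. To see this, suppose $\Sigma(\phi)=0$. Then $\phi$ is supported on $S_0$. Given that $i\in I$ chooses $e=ij\in S_0$, the mean of the last sum is a term not depending on $e$, plus
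$$w_es_{je}\phi_e/\sqrt{q_e}=q_i\phi_e/\sqrt{q_e}.$$
So $\phi_e/\sqrt{q_e}$ is constant on each component of $S_0$. This gives $Q\phi=2\phi$, and hence $\phi=0$.

*Conclusion.* The $\Delta_n$ tend uniformly to $0$. By the martingale central limit theorem and the Cramér–Wold device, $T^{-\beta}\Pi X(TN)$ converges in law to a centered Gaussian vector in $\mathcal L$ with covariance
$$2\Sigma\int_1^Tx^{-1-\gamma-2\beta}\,dx .$$
The integral is bounded above and away from $0$ for $T\ge2$. So these Gaussian laws all give $\mathcal O$ mass at least some $p>0$. By Lemma 4, choose $K$ so that both paths are $K$-good with probability at least $1-p/2$ for large $N$. ∎

### 5.4 Consequences

**Proposition 10.** *Almost surely:*

1. *(A1) holds;*
2. *every $i\notin I$ has exactly one $S$-neighbor $j(i)$ in $I$, so that $\gamma_i=w_{ij(i)}/q_{j(i)}$;*
3. *every edge of $S$ with no endpoint in $I$ has $\gamma_e=0$.*

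*Proof.* Suppose $\mathcal L\ne\{0\}$ for some $\gamma>0$ and $\lambda<1$. Apply Lemma 9 with $\mathcal O=\{|\phi|>1\}$, and Lemma 8 with $\theta=\beta/2$. With (13), they give $1\le CT^{-\beta/2}$ for every $T\ge2$, where $C$ does not depend on $T$. This is impossible.

Hence, whenever $\phi$ is supported on edges sharing one positive exponent,
$$\langle\phi,Q\phi\rangle=\sum_i\Big(\sum_{e\ni i}\sqrt{s_{ie}}\,\phi_e\Big)^2\ge|\phi|^2.\tag{15}$$

An edge with no endpoint in $I$ has $Q_{ee}=0$. This proves part 3.

Each $i\notin I$ has an $S$-neighbor in $I$, by Lemma 7. If it had two edges $e,f$ to $I$, a nonzero $\phi$ on $\{e,f\}$ with $\sqrt{s_{ie}}\phi_e+\sqrt{s_{if}}\phi_f=0$ would have $\langle\phi,Q\phi\rangle=0$. This proves part 2.

For part 1 we use a test vector as in [KT]. Given distinct $e=ij$ and $f=ik$ in $S_0$, take $\phi_e=q_e^{-1/2}$ and $\phi_f=-q_f^{-1/2}$. Then (15) reads
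$$1/q_j+1/q_k\ge1/q_e+1/q_f .$$
So $j$ and $k$ have degree one in $S_0$, and every component is a star. If $j$ is a leaf with edge $e=ij$, then $q_j=q_e=q_iq_j/w_e$. Thus $w_e=q_i$, which completes (A1). ∎

## 6. The degenerate case

Call $i\notin I$ *critical* if $\gamma_i=1$, that is, if $q_{j(i)}=w_{ij(i)}$. By Proposition 10(3), a critical vertex has degree one in $S$. It produces no unstable eigenvalue, so a nonlinear argument is needed.

**Proposition 11.** *Almost surely there is no critical vertex, and no leaf $j$ of a star of $S_0$ with at least two edges has $q_j\in\mathcal A$.*

*Proof.* Consider a star with center $0$, leaf set $J$, and $q_0=w$. In a one-edge star, either endpoint may be taken as the center.

If $i$ were critical with $j(i)=0$, then $y_{i0}=w/v_0\ge y_{0j}$ for $j\in J$. By (5) and (6), $v_{i0}/v_{0j}$ would be bounded away from $0$. This contradicts $q_i=0$.

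Since $\mathcal A$ contains all the $w_e$, it remains to prove the second assertion. Suppose that for $\omega^*$ we have $|J|\ge2$ and that $J_1=\{j\in J:q_j\in\mathcal A\}$ is nonempty.

*Step 1: coordinates.* Partition $J$ into *classes*: the singletons of $J_1$, and $J\setminus J_1$ if it is nonempty. There are at least two classes. For a class $k$, put
$$\Theta_k=\log\sum_{j\in k}U_{0j},\qquad \pi_k=e^{\Theta_k}\Big/\sum_le^{\Theta_l}.$$
All paths in $\Omega_N$ have the same values $q_j$ for $j\in J_1$ and the same total $w$. **So $\pi_k$ has exactly the same limit on all paths in $\Omega_N$.** We will contradict this.

Let $F_j$ be the set of critical vertices attached to $j$, and let $J_2=\{j:F_j\neq\emptyset\}\subset J_1$. For $j\in J_2$, put
$$R_j=\sum_{i\in F_j}\frac{v_{ij}}{v_{0j}},\qquad \Lambda_j=\log R_j+R_j,\qquad \ell_j=\sum_{i\in F_j}V_{ij}(N)=o(N).$$
For the other classes, put $R_k=0$.

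Call an edge of $S$ *minor* if $\gamma_e<1$. Every edge of $S$ meeting the star is a star edge, an edge $ij$ with $i\in F_j$, or a minor edge. If all minor coordinates of $v$ are set to zero, then for $j\in J_2$ and $i\in F_j$,
$$y_{0j}=\frac{w}{v_0(1+R_j)},\qquad y_{ij}=\frac{q_j}{v_0\pi_j(1+R_j)},$$
while $y_{0j}=w/v_0$ for the other leaves.

Given an integer $T\ge2$, introduce the clock $\tau=\int_{\log(TN)}^t(w/v_0)$, whose speed is $1+o(1)$. All constants below are independent of $T$, and $N$ is taken large after $T$ is fixed. On a $K$-good path, (5) gives
$$\begin{aligned}
\frac{d\Theta_k}{d\tau}&=\frac1{1+R_k}+A_k(v)+O(N^{-1/2}e^{-cu}),\\
\frac{d\Lambda_j}{d\tau}&=\frac{q_j}{w\pi_j}-1+B_j(v)+O(\ell_j^{-1/2}e^{-cu}).
\end{aligned}\tag{16}$$
The functions $A_k,B_j$ are smooth near $q$, since their denominators involve only positive coordinates of the star. They vanish when all minor coordinates vanish. The $O$-terms come from (13). For the second one we also use (12), which gives
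$$\sum_{i\in F_j}\frac{U_{ij}\,|r_{ij}|}{\sum_{i'\in F_j}U_{i'j}}\le C\sum_{i\in F_j}\frac{\sqrt{V_{ij}(N)}}{\ell_j}\,e^{-cu}\le C\ell_j^{-1/2}e^{-cu}.$$

*Step 2: comparison at equal clock values.* Take two $K$-good paths and a small $\theta>0$. By Lemma 8 and (12), at equal times,
$$|v_e-v'_e|\le CN^{-1/2}e^{(\gamma_e-1+2\theta)u}.$$
Let $t,t'$ be the times at which the two clocks show $\tau$, and let $u=t-\log N$. The last bound gives $|t-t'|\le CN^{-1/2}e^{2\theta u}$. Since both clocks have speed $1+o(1)$, also $|t-t'|\le o(1)u$. As $|\dot v'_e|\le Cv'_e$, it follows that
$$|v_e(t)-v'_e(t')|\le CN^{-1/2}e^{(\gamma_e-1+3\theta)u}.$$

Each of $A_k,B_j$ is a sum of terms $v_f\cdot(\text{smooth function})$ with $f$ minor. For small $\theta$, its values at $v(t)$ and $v'(t')$ therefore differ by $O(N^{-1/2}e^{-cu})$.

As functions of $\tau$, put $P_k=\Theta_k-\Theta'_k$ and $Y_j=\Lambda'_j-\Lambda_j$. Subtracting the two copies of (16) gives
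$$\begin{aligned}
\frac{dP_k}{d\tau}&=E_kY_k+O(N^{-1/2}T^{-c}e^{-c\tau}),\\
\frac{dY_j}{d\tau}&=\sum_l b_{jl}\,(P_j-P_l)+O(\ell_j^{-1/2}T^{-c}e^{-c\tau}).
\end{aligned}\tag{17}$$
The term $E_kY_k$ is absent for classes outside $J_2$. The coefficients
$$b_{jl}=\frac{q_j}{w}\,L\Big(\frac{\pi_l}{\pi_j},\frac{\pi'_l}{\pi'_j}\Big)$$
are continuous and lie in $[c,C]$. The derivative of $1/(1+R)$ with respect to $\log R+R$ is $-R/(1+R)^3$. So the mean value theorem and (12) give
$$0<E_j\le\max(R_j,R'_j)\le C(\ell_j/N)\,e^{o(1)\tau}.\tag{18}$$

*Step 3: absorbing the errors.* Define $\tilde Y_j$ by adding to $Y_j$ the integral over $[\tau,\infty)$ of its error term in (17). Then
$$|\tilde Y_j-Y_j|\le C\ell_j^{-1/2}T^{-c}e^{-c\tau}.$$
By (18), $E_j(Y_j-\tilde Y_j)$ can be included in the first error term of (17), after decreasing $c$. Define $\tilde P_k$ by adding to $P_k$ the integral over $[\tau,\infty)$ of that enlarged error term. We obtain
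$$\frac{d\tilde P_k}{d\tau}=E_k\tilde Y_k,\qquad \frac{d\tilde Y_j}{d\tau}=\sum_lb_{jl}(P_j-P_l),\qquad |\tilde P_k-P_k|\le CN^{-1/2}T^{-c}e^{-c\tau}.\tag{19}$$

Write $\operatorname{osc}\tilde P=\max_k\tilde P_k-\min_k\tilde P_k$. Since $\pi$ and $\pi'$ have the same limit,
$$\operatorname{osc}\tilde P(\tau)\to0\qquad(\tau\to\infty).\tag{20}$$

*Step 4: choosing the pair.* Choose distinct numbers $\rho_k$, one per class, with $\sum_k\rho_k\sum_{j\in k}q_j=0$. Let $k^+$ and $k^-$ index the largest and the smallest. Define $\phi\in\mathbb R^S$ by:

- $\phi_{0j}=\sqrt{q_j}\,\rho_k$ for $j\in k$;
- $\phi_{ik^+}=-1$ for $i\in F_{k^+}$, if $k^+\in J_2$;
- $\phi_{ik^-}=+1$ for $i\in F_{k^-}$, if $k^-\in J_2$;
- $\phi_e=0$ otherwise.

On the star, $Q_{ef}=\mathbf 1_{e=f}+\sqrt{q_eq_f}/w$. Each edge at a critical vertex forms a $1\times1$ block of $Q$ with entry $1$. Hence $Q\phi=\Gamma\phi=\phi$.

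Apply Lemma 9 with $\gamma=\lambda=1$, taking for $\mathcal O$ a small ball about $\phi$ whose radius depends only on $q$ and the $\rho_k$. This fixes $K$. Next take $T$ large, and then $N$ large.

By (13) and (19), for the resulting pair each $\sqrt N\,\tilde P_k(0)$ is close to $\rho_k$. So $\tilde P(0)$ has its unique maximum at $k^+$ and its unique minimum at $k^-$, and $\operatorname{osc}\tilde P(0)\ge cN^{-1/2}$.

Suppose $j=k^+\in J_2$. At time $TN$ we have $\xi_{ij}\le-\frac12\ell_j^{-1/2}$ for all $i\in F_j$, whereas $\xi_{0j}=O(N^{-1/2})=o(\ell_j^{-1/2})$. Thus $Y_j(0)\ge\frac13\ell_j^{-1/2}$, and $\tilde Y_{k^+}(0)>0$. Symmetrically, $\tilde Y_{k^-}(0)<0$ if $k^-\in J_2$.

*Step 5: a maximum principle.* By (20), there is a first time $\tau_1>0$ at which $\operatorname{osc}\tilde P$ equals half its initial value. Let $(\tau,k)$ maximize $\tilde P_k(\tau)$ over all classes and all $\tau\in[0,\tau_1]$, with $\tau$ as large as possible. We claim that $\tau=\tau_1$.

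Suppose $\tau<\tau_1$. Then $k\in J_2$, since otherwise $\tilde P_k$ is constant.

Next, $\tilde Y_k(\tau)\ge0$. For $\tau=0$ this is Step 4. For $\tau>0$, a negative value would make $\tilde P_k$ strictly decreasing near $\tau$, contradicting maximality.

Since $k$ is the top class at time $\tau$, (19) gives, for $T$ large,
$$\frac{d\tilde Y_k}{d\tau}(\tau)\ge c\operatorname{osc}\tilde P(\tau)-CN^{-1/2}T^{-c}>0 .$$
So $\tilde Y_k>0$ just after $\tau$, and $\tilde P_k$ increases there. This contradiction proves the claim.

Hence $\max_k\tilde P_k(\tau_1)\ge\max_k\tilde P_k(0)$. Symmetrically, $\min_k\tilde P_k(\tau_1)\le\min_k\tilde P_k(0)$. This contradicts the definition of $\tau_1$. ∎

## 7. End of the proof of Theorem 1

Taking $\alpha\in\mathcal A$ in Proposition 11 gives the last assertion of the theorem.

We return to a single path. There are no critical vertices, so every $e\in S\setminus S_0$ has $\gamma_e<1$ and $v_e=O(e^{-ct})$. Also $r_e=O(e^{-ct})$, because $y_e$ is bounded.

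Consider a star with value $w$, and let $z$ be the sum of $v_e$ over its edges. On these edges $y_e=w/z+O(e^{-ct})$. By (5), the ratios of their weights converge exponentially fast, and $\dot z=w-z+O(e^{-ct})$. Hence $v=q+O(e^{-ct})$.

Let $i\notin I$ and $e=ij(i)$. Any other edge of $S$ at $i$ has exponent $0$, so $\sigma_{ie}=1-O(e^{-ct})$. Therefore
$$\frac d{dt}\log U_e=\frac{w_e\sigma_{ie}}{v_{j(i)}}+r_e=\gamma_i+O(e^{-ct}).$$
This proves part 3 of the theorem.

Now $V_i(n)$ is of exact order $n^{\gamma_i}$ for every vertex. The convergence of the integral in Lemma 4 then gives $\gamma_i+\gamma_k>1$ for every edge $ik$ of $G$, which is (A3). In particular no edge of $S$ has exponent $0$. Propositions 10 and 11 now give (A1) and (A2). ∎

## 8. Proof of Theorem 2

Let $(S,q)$ be admissible, and set $\gamma_i=1$ on $I$. Choose $\eta>0$ such that $\eta<\gamma_i<1-2\eta$ for all followers and $\gamma_i+\gamma_j>1+3\eta$ for all $ij\in E$. We may assume $\delta$ is small. We then take $\varepsilon\ll\delta$, and finally $N$ large. Write $\hat v(n)=V(n)/n$.

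*A starting state.* Consider the following fixed choice probabilities. Each follower chooses its edge in $S$. Each $j\in I$ chooses each of its follower edges with a small positive probability, and otherwise chooses $e\in S_0$ with probability $q_e/q_j$.

By the law of large numbers, there is $c_\varepsilon>0$ such that for all large $N$ some history of length $N$ uses no edge outside $S$ and satisfies
$$|\hat v_e(N)-q_e|\le\varepsilon,\qquad \hat v_e(N)\ge c_\varepsilon\qquad(e\in S).$$
This history also has positive probability for the reinforced process. Condition on it.

*Noise bounds.* With probability tending to $1$ as $N\to\infty$, for all $e\in S$ and $n\ge N$,
$$\Big|\log\frac{V_e(n)}{V_e(N)}-\sum_{m=N}^{n-1}\frac{\hat y_e(m)}m\Big|\le\varepsilon,\qquad \Big|V_e(n)-V_e(N)-\sum_{m=N}^{n-1}\hat v_e(m)\hat y_e(m)\Big|\le\varepsilon n.\tag{21}$$
The first bound follows from (14), (1) and Doob's inequality. The second follows from Azuma's inequality and a union bound.

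*The process stays near $q$.* Let $\nu$ be the first $n\ge N$ at which an edge outside $S$ has been used, or $\max_{e\in S}|\hat v_e-q_e|>\delta$. Assume (21).

Before $\nu$, the edge $e$ of a follower $i$ has $|\hat y_e-\gamma_i|\le\eta$. So for $N\le n\le\nu$,
$$V_e(n)\ge\tfrac12c_\varepsilon N(n/N)^{\gamma_i-\eta},\qquad \hat v_e(n)\le2\varepsilon(N/n)^\eta.\tag{22}$$

Consider a star with value $w$, and let $z$ be the sum of $\hat v_e$ over its edges. Before $\nu$, these edges satisfy $\hat y_e=w/z+O(\varepsilon(N/n)^\eta)$, with a constant independent of $\varepsilon$ and $N$. Up to and including time $\nu$, the first bound in (21) shows that the ratios of their weights change by a factor $1+O(\varepsilon)$. The second shows that $z=w+O(\varepsilon)$.

Hence $|\hat v_e-q_e|=O(\varepsilon)<\delta$ for all $e\in S$ and $N\le n\le\nu$. So on (21), $\nu$ can be finite only because an edge outside $S$ is used.

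*No other edge is used.* By (22), the first such use occurs at a step where the edge $ij$ has its initial weight and $V_iV_j\ge c'_\varepsilon N^2(n/N)^{1+\eta}$. The probability that this ever happens is at most
$$C_\varepsilon\sum_{n\ge N}N^{-2}(N/n)^{1+\eta}=O(1/N).$$

Thus with positive probability (21) holds and $\nu=\infty$. On this event, exactly the edges of $S$ are used infinitely often, and the limit given by Theorem 1 is within $\delta$ of $q$. ∎
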